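\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand\Ord{\operatorname{Ord}}
\newcommand\ad{\operatorname{ad}}
\newcommand\cS{{\mathcal S}}
\newcommand\cF{{\mathrm F}}
\newcommand\cR{{\mathcal R}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cL{{\mathcal L}}
\newcommand\cA{{\mathcal A}}
\newcommand\cM{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\fh{{\mathfrak h}}
\newcommand\bK{{\mathbb K}}
\newcommand\bZ{{\mathbb Z}}

\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{The}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Ex}{Example}
\newtheorem{Cor}{Corollary}

\begin{document}

\title{Rational Nijenhuis difference operators, preHamiltonian pairs and Miura-type substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
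The ratio of a preHamiltonian pair of difference operators is a Nijenhuis operator. Carpentier, Mikhailov and Wang proved the converse under the hypothesis that the denominator is preHamiltonian. We characterise all rational Nijenhuis operators, with no such hypothesis. A scalar rational operator is Nijenhuis if and only if it is the pull-back of the ratio of a preHamiltonian pair under a Miura-type substitution. The same holds for matrix operators of any size once consecutive lattice sites are grouped into blocks. There is a minimal substitution, and it maps every equation admitting the operator as a recursion operator to an evolutionary differential--difference equation. Minimal substitutions of every order occur. In particular the converse without a substitution is false, and we show that it fails even for weakly nonlocal operators.
\end{abstract}

\section{Introduction}

The symmetries of an integrable evolutionary equation are usually produced by iterating a recursion operator. Their commutativity is explained by the vanishing of the Nijenhuis torsion of this operator \cite{Fuc,GD}. Recursion operators are seldom local. As a rule they are fractions $AB^{-1}$ of differential or difference operators, and one would like to know what the vanishing of the torsion says about $A$ and $B$.

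The relevant notion is that of a preHamiltonian operator, an operator whose image is closed under the bracket of evolutionary vector fields \cite{ZS,KvdL}. For scalar differential operators, Carpentier \cite{Car} gave a Nijenhuis operator which generates no hierarchy, and showed that the operators which do generate one are ratios of compatible preHamiltonian operators. The difference theory is due to Carpentier, Mikhailov and Wang \cite{CMW}. They proved that the ratio of a preHamiltonian pair is Nijenhuis. They also proved that a Nijenhuis operator with minimal fraction $AB^{-1}$ comes from a preHamiltonian pair, \emph{provided that $B$ is preHamiltonian}. The theory was later extended to Hamiltonian operators \cite{CMW2}, and a further rational Nijenhuis operator was constructed in \cite{PW}. To our knowledge the Nijenhuis operators which violate the hypothesis on $B$ have not been described.

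Consider first the Volterra chain $u_t=u(u_1-u_{-1})$, where $u_k=\cS^ku$ and $\cS$ is the shift. Its recursion operator is the ratio of the preHamiltonian pair \cite{CMW}
\[
A=u(\cS+1)(u\cS-\cS^{-1}u),\qquad B=u(\cS-1).
\]
Now take the Nijenhuis operator $\cS$ in a variable $v$ and substitute $v=u_m-u^2/2$. The result,
\begin{equation}\label{Rm}
R=(\cS^m-u)^{-1}\,\cS\,(\cS^m-u),\qquad m\ge1,
\end{equation}
is again Nijenhuis. We shall see that no fraction representing it has a preHamiltonian denominator. Our main result, Theorem \ref{main}, says that substitutions account for all such operators:
\begin{quote}
\emph{A rational operator is Nijenhuis if and only if it is the pull-back of the ratio of a preHamiltonian pair under a substitution. In the matrix case the lattice sites may first have to be grouped into blocks.}
\end{quote}
Nothing is assumed about the order, the leading term or the invertibility of the operator, or about the existence of symmetries.

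The paper is organised as follows. In Section \ref{S2} we let rational operators act on vector fields supported on a half-line and translate the definitions of \cite{CMW} into this language. In Section \ref{S3} we prove the main theorem. We attach to a Nijenhuis operator a distribution of finite rank, show that it has enough first integrals depending on finitely many variables, and take these as the new variables. Section \ref{S4} treats recursion operators, and Section \ref{S5} gives examples in which the substitution cannot be avoided. Two technical lemmas are placed in the Appendix.

\section{Rational operators and vector fields on the lattice}\label{S2}

\subsection{Basic definitions}

Let $\bK$ be a field of characteristic zero and $u=(u^1,\dots,u^n)$. Component indices are mostly suppressed, so $\partial_k$ stands for the derivatives $\partial/\partial u^i_k$ at the site $k\in\bZ$.

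\begin{Def}
A field of difference functions in $u$ is an extension $\cF$ of $\bK(u_k;\,k\in\bZ)$ to which $\cS$ extends as an automorphism and the $\partial_k$ extend as commuting derivations, with $\cS\partial_k=\partial_{k+1}\cS$. Each element must be killed by all but finitely many $\partial_k$, and only the elements of $\bK$ may be killed by all of them.
\end{Def}

The rational functions, used in \cite{CMW}, are the basic example. We need larger fields because a substitution may be transcendental. We write $a_k=\cS^ka$, and $\cF_{[p,q]}$ for the subfield killed by all $\partial_k$ with $k\notin[p,q]$.

Let $\cR=\cF[\cS,\cS^{-1}]$ and let $\cQ$ be its skew field of fractions. Difference and rational operators are $n\times n$ matrices over $\cR$ and $\cQ$ respectively. We use the following facts from \cite[Section 2]{CMW}, which hold over any field with an automorphism.
\begin{itemize}
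\item The ring $\cR$ is left and right Euclidean, and $\cQ$ embeds in the Laurent series in $\cS^{-1}$ and in those in $\cS$.
\item A difference operator becomes diagonal after multiplication by invertible difference operators on both sides. It is \emph{regular} if the diagonal entries are non-zero. Its total order $\Ord$ is then the sum, over these entries, of the highest minus the lowest exponent of $\cS$.
\item A rational operator can be written as a left and as a right fraction. There is a \emph{minimal} right fraction $AB^{-1}$, characterised by a Bezout identity $GA+HB=1$. All other right fractions have the form $(AK)(BK)^{-1}$.
\end{itemize}

A star denotes the Fr\'echet derivative. For difference operators $A,B$ we define the bidifference operator
\[
T_{A,B}(a,b)=A_*[Ba]\,b-A_*[Bb]\,a,\qquad a,b\in\cF^n .
\]

\begin{Def}\label{defs}
The operator $B$ is preHamiltonian if $T_{B,B}=B\omega_B$ for some bidifference operator $\omega_B$. The operators $A,B$ form a preHamiltonian pair if, for some bidifference operators $\omega_A,\omega_B$,
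\begin{equation}\label{pair}
T_{A,A}=A\omega_A,\qquad T_{B,B}=B\omega_B,\qquad T_{A,B}+T_{B,A}=A\omega_B+B\omega_A .
\end{equation}
The operator $R=AB^{-1}$ is Nijenhuis if
\begin{equation}\label{nij}
T_{A,A}(a,\bullet)-R\,(T_{A,B}+T_{B,A})(a,\bullet)+R^2\,T_{B,B}(a,\bullet)=0\quad\text{for all }a\in\cF^n.
\end{equation}
\end{Def}

These are the identities of \cite[Section 3]{CMW}. The Nijenhuis identity is written there with additional terms, which cancel.

\begin{Rem}
Conditions \eqref{pair} say that $A+\lambda B$ is preHamiltonian with a form linear in $\lambda$. This linearity is used in \cite{CMW} and has to be part of the definition. For $A=u_1$ and $B=1$ every $A+\lambda B$ is invertible, hence preHamiltonian, but \eqref{nij} fails.
\end{Rem}

\subsection{Vector fields}

Let $\widehat V$ be the space of all vector fields $X=\sum_{k\in\bZ}X^k\partial_k$ with $X^k\in\cF^n$. They are derivations of $\cF$, and $[X,Y]^k=X(Y^k)-Y(X^k)$. We need the Lie subalgebras
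\[
V=\{\text{finite sums}\},\qquad V_{\ge p}=\{X:\ X^k=0\text{ for }k<p\},\qquad V_+=\bigcup_pV_{\ge p}.
\]
Subspaces and dimensions are taken over $\cF$. The shift acts by $\sigma X=\cS X\cS^{-1}$.

An operator $L=\sum_jl^{(j)}\cS^j$ acts on vector fields by
\[
(LX)^k=\sum_jl^{(j)}_kX^{k+j}=\sum_jL_{kj}X^j .
\]
This action is $\cF$-linear and commutes with $\sigma$. Difference operators act on $\widehat V$, and bidifference operators act in the same way on pairs of fields. Rational operators act on $V_+$ through their expansion in $\cS^{-1}$.

The map $X\mapsto\sum_k\cS^{-k}X^k$ identifies $V_+$ with the columns of Laurent series, and $V$ with $\cR^n$. Operators then act by left multiplication. Scalars act by right multiplication, and $\sigma$ is right multiplication by $\cS^{-1}$.

We give $V_+$ the topology in which the $V_{\ge p}$ are the basic neighbourhoods of zero. Rational operators are continuous. So is $\ad Y$ for $Y\in V_+$, because only finitely many variables occur in the components of $Y$ to the left of a given site. If $B$ is regular, then $BV$ is dense in $V_+$, since $V$ is.

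Every statement below has a \emph{mirror image}, obtained by replacing $k$ with $-k$ and $\cS$ with $\cS^{-1}$. For a subspace $\cL\subset V_+$ we put
\[
\cL_R=\{X\in\cL:\ RX\in\cL\}.
\]

\begin{Lem}\label{lin}
\begin{enumerate}
\item[{\rm(a)}] The $\sigma$-invariant subspaces $V\subset\cL\subset V_+$ with $\dim\cL/V<\infty$ are the spaces $C^{-1}V$, where $C$ is a regular difference operator, and $\dim\cL/V=\Ord C$. For rational $L$ the space $V+LV$ is of this kind.
\item[{\rm(b)}] Each such space satisfies $[V,\cL]\subset\cL$.
\item[{\rm(c)}] If $R=AB^{-1}$ is minimal, then $V_R=BV$.
\item[{\rm(d)}] For rational $L$ there is $r$ such that $L_{kj}=0$ for $k<j-r$, and the entries of $L_{kj}$ lie in $\cF_{[j-r,k+r]}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Such a space is a finitely generated torsion-free right $\cR$-module of rank $n$, so it is free. Let $C$ express the standard basis of $V$ through a basis of $\cL$. Then $\cL=C^{-1}V$. The diagonal form gives $\dim C^{-1}V/V=\dim V/CV=\Ord C$. If $L=G^{-1}H$, then $V+LV\subset G^{-1}V$.

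(b) Let $X\in V$ and $Y\in C^{-1}V$. For large $k$ we have $[X,Y]^k=X(Y^k)$, and $X$ kills the $C_{kj}$. Hence $(C[X,Y])^k=X((CY)^k)=0$ for large $k$.

(c) If $X,RX\in V$, then $B^{-1}X=GRX+HX\in V$ by the Bezout identity. The other inclusion is clear.

(d) The property holds for difference operators and is preserved by sums and products. It remains to check it for $(1-K)^{-1}=\sum_aK^a$, where $K$ is a scalar difference operator containing only negative powers of $\cS$. The $(k,j)$ entry of this series is a polynomial in the $K_{k'j'}$ with $j\le j'<k'\le k$, which gives the claim.
\end{proof}

For $X,Y\in V_+$ put
\[
[X,Y]_R=[RX,Y]+[X,RY]-R[X,Y],\qquad N_R(X,Y)=[RX,RY]-R[X,Y]_R .
\]
The torsion $N_R$ is $\cF$-bilinear. In the next lemma, part (c) is the difference analogue of \cite[Lemma 3.7]{Car}, and part (d) is the conditional converse of \cite{CMW}.

\begin{Lem}\label{dict}
Let $B$ and $K$ be regular difference operators and $R=AB^{-1}$.
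\begin{enumerate}
\item[{\rm(a)}] $R$ is Nijenhuis if and only if $N_R=0$ on $V_+$.
\item[{\rm(b)}] $B$ is preHamiltonian if and only if $BV$ is a Lie algebra.
\item[{\rm(c)}] If $BK$ is preHamiltonian, so is $B$.
\item[{\rm(d)}] If $R$ is Nijenhuis, the fraction is minimal and $B$ is preHamiltonian, then $A,B$ form a preHamiltonian pair.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $x,y$ run over the coordinate fields $\partial/\partial u^i_k$. A bidifference operator is the same thing as a $\sigma$-equivariant assignment $(x,y)\mapsto\omega(x,y)\in V$ which vanishes when the two sites are far apart. We have
\[
T_{B,B}(x,y)=[Bx,By],\qquad (T_{A,B}+T_{B,A})(x,y)=[Ax,By]+[Bx,Ay].
\]
This proves (b), with $\omega_B(x,y)=B^{-1}[Bx,By]$.

(a) Multiply \eqref{nij} by a common left denominator $G$ of $R$ and $R^2$. It becomes the vanishing of a bidifference operator whose value on $(x,y)$ is $GN_R(Bx,By)$. Thus \eqref{nij} means that $N_R=0$ on $BV$. Since $BV$ is dense and $N_R$ is continuous in each argument, (a) follows.

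(c) The images of the spaces $V\cap V_{\ge p}$ in the finite-dimensional space $V/KV$ are nested and exhaust it. They are shifts of one another, so they have equal dimensions, and each is the whole of $V/KV$. Given $X,Y\in BV$, we can therefore write $Y=Y_0+\sum g_iBx_i$ with $Y_0\in BKV$ and with coordinate fields $x_i$ so distant that $[X,Bx_i]=0$. Then $[X,Y]\equiv[X,Y_0]$ modulo $BV$. In the same way $[X,Y_0]\equiv[X_0,Y_0]$ for some $X_0\in BKV$. The last bracket lies in $BKV\subset BV$.

(d) For $X,Y\in BV=V_R$, both $[X,Y]_R$ and $R[X,Y]_R=[RX,RY]$ lie in $V$. Hence $[X,Y]_R\in BV$, and \eqref{pair} holds with $\omega_A(x,y)=B^{-1}[Bx,By]_R$.
\end{proof}

We recall some standard consequences of $N_R=0$ (see \cite{KSM}). The operators $R+\mu$, $\mu\in\bK$, are Nijenhuis, and so is $R^{-1}$ when it exists. Put $(L_XR)Y=[X,RY]-R[X,Y]$. Then $N_R=0$ reads $L_{RX}R=R\,L_XR$, so that
\begin{equation}\label{lie}
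L_{R^aX}R=R^a\,L_XR,\qquad a\ge0 .
\end{equation}
The Leibniz rule gives $L_{R^aX}R^b=R^aL_XR^b$, that is,
\begin{equation}\label{powers}
[R^aX,R^bY]=R^a[X,R^bY]+R^b[R^aX,Y]-R^{a+b}[X,Y].
\end{equation}

\subsection{Consolidations and substitutions}

The \emph{$M$-fold consolidation} of the lattice regards $\cF$ as a field of difference functions in the $nM$ variables $u_0,\dots,u_{M-1}$, with shift $\cS^M$. This device is familiar from the theory of lattice Poisson brackets \cite{Dub,Par}. Cutting the matrix $(L_{kj})$ into blocks turns a difference or rational operator into one of size $nM$, which we denote by the same letter. The spaces $V$, $V_+$ and the action on them do not change. Neither do the total order and the Nijenhuis property, by Lemmas \ref{lin}(a) and \ref{dict}(a).

\begin{Def}
A substitution consists of a field of difference functions $\tilde\cF\supset\cF$ in $u$, a vector $v\in\tilde\cF^n$ with regular Fr\'echet derivative $v_*$, and a difference subfield $\cF'\subset\tilde\cF$. We require that $\cF'$ be a field of difference functions in $v$ and that the chain rule $dg=\sum_k(\partial g/\partial v_k)\,dv_k$ hold on it. The pull-back of a rational operator $R'$ over $\cF'$ is $v_*^{-1}R'v_*$.
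\end{Def}

Spaces of vector fields over $\tilde\cF$ carry a tilde. Those over $\cF'$, in the variables $v$, carry a prime.

\begin{Def}
A subspace $V\subset\cL\subset V_+$ is adapted to $R$ if $\cL$ and $\cL_R$ are both Lie algebras.
\end{Def}

For Nijenhuis $R$, the map $R:\cL_R\to\cL$ is then a partial Nijenhuis operator in the sense of Panasyuk \cite{Pan}.

\begin{Lem}\label{pull}
Let $R=v_*^{-1}R'v_*$, where $R'=A'B'^{-1}$ is minimal over $\cF'$. Then $R$ is Nijenhuis if and only if $R'$ is. The operator $B'$ is preHamiltonian if and only if $v_*^{-1}\tilde V$ is adapted to $R$.
\end{Lem}

\begin{proof}
Since $X(v_k)=(v_*X)^k$, an element of $\tilde V_+$ is determined by its values on the $v_k$. By the chain rule, $\iota X'=v_*^{-1}X'$ is therefore the unique element of $\tilde V_+$ extending the derivation $X'\in V'_+$. So $\iota$ is an injective homomorphism of Lie algebras, and $R\iota=\iota R'$. Hence $N_R(\iota X',\iota Y')=\iota N_{R'}(X',Y')$. The $\tilde\cF$-span of $\iota V'$ is the Lie algebra $\cL=v_*^{-1}\tilde V$, which contains $\tilde V$. This gives the first claim.

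The Bezout identity for $A',B'$ persists over $\tilde\cF$. By Lemma \ref{lin}(c), $\cL_R$ is thus the $\tilde\cF$-span of $\iota(B'V')$, and $\iota^{-1}(\cL_R)=B'V'$. So $\cL_R$ is a Lie algebra exactly when $B'V'$ is.
\end{proof}

\section{Nijenhuis operators as pull-backs of preHamiltonian pairs}\label{S3}

This section is devoted to the proof of the following statement.

\begin{The}\label{main}
For an $n\times n$ rational operator $R$ over $\cF$ the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $R$ is Nijenhuis;
\item[{\rm(ii)}] after an $M$-fold consolidation, for some $M\ge1$, there are a substitution $v$ and a preHamiltonian pair $A',B'$ over $\cF'$ such that $R=v_*^{-1}A'B'^{-1}v_*$.
\end{enumerate}
If $n=1$, one can take $M=1$. Moreover, to a Nijenhuis operator $R$ there corresponds a regular difference operator $C$ over $\cF$ with the following properties.
\begin{enumerate}
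\item[{\rm(a)}] In {\rm(ii)} one can take $v_*=\Gamma C$, where $\Gamma$ is an invertible difference operator.
\item[{\rm(b)}] If a consolidation of $R$ is the pull-back, under a substitution $\bar v$, of any fraction with preHamiltonian denominator, then $C$ is a right divisor of $\bar v_*$.
\item[{\rm(c)}] $R$ itself is the ratio of a preHamiltonian pair if and only if $\Ord C=0$.
\end{enumerate}
\end{The}

We call a substitution as in (a) \emph{minimal}.

\subsection{The smallest adapted Lie algebra}

Put $W_{a,b}=R^aV+R^{a+1}V+\dots+R^bV$ and $p_k=\dim W_{0,k}/V$. These numbers are finite by Lemma \ref{lin}(a). The operator $R$ maps $W_{0,k}/W_{0,k-1}$ onto $W_{0,k+1}/W_{0,k}$, so the differences $p_{k+1}-p_k$ do not increase. Hence there are integers $d$ and $e$ such that $p_k=dk+e$ for large $k$.

\begin{Pro}\label{smallest}
A Nijenhuis operator $R$ has a smallest adapted subspace $\cL(R)$. It equals $C^{-1}V$ for a regular difference operator $C$ with $\Ord C\le e$, and
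\begin{equation}\label{Cinv}
C^{-1}=\sum_{a\ge0}R^aG_a
\end{equation}
for finitely many difference operators $G_a$. The space $\cL(R)$ does not change when $R$ is replaced by $R+\mu$ or by $R^{-1}$.
\end{Pro}

\begin{proof}
The space $V_+$ is adapted, an intersection of adapted spaces is adapted, and $\sigma$ permutes the adapted spaces. So $\cL(R)$ exists and is $\sigma$-invariant.

Clearly $\cL_{R+\mu}=\cL_R$. If $\cL$ is adapted and $X,Y\in\cL_R$, then $[X,Y]_R$ and $R[X,Y]_R=[RX,RY]$ lie in $\cL$. Thus $R\cL_R$ is a Lie algebra, and for invertible $R$ it equals $\cL_{R^{-1}}$. This proves the last claim.

Adding a constant to $R$ does not change $W_{0,k}$, so by Lemma \ref{bounded} of the Appendix we may assume that $R$ is invertible. The spaces $\cA^\pm=\sum_{a\ge0}R^{\pm a}V$ satisfy $[V,\cA^\pm]\subset\cA^\pm$ by Lemma \ref{lin}(b). By \eqref{powers}, applied to $R$ and to $R^{-1}$, they are Lie algebras. Let $\cL=\cA^+\cap\cA^-$. For $X,Y\in\cL_R$ consider the identity
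\[
R[X,Y]=[RX,Y]+[X,RY]-R^{-1}[RX,RY].
\]
Its left side lies in $\cA^+$ and its right side in $\cA^-$. So $\cL$ is adapted and contains $\cL(R)$.

Finally, $\cL$ is the increasing union of the spaces $W_{0,k}\cap W_{-k,0}$. Applying $R^k$ we obtain
\[
W_{0,k}/(W_{0,k}\cap W_{-k,0})\cong W_{-k,k}/W_{-k,0}\cong W_{0,2k}/W_{0,k}.
\]
Therefore $\dim(W_{0,k}\cap W_{-k,0})/V=2p_k-p_{2k}$, which equals $e$ for large $k$. Lemma \ref{lin}(a) now provides $C$, and \eqref{Cinv} expresses the inclusion $\cL(R)\subset\cA^+$.
\end{proof}

\subsection{Finite propagation}

From now on $R$ is Nijenhuis and $C$ is as in Proposition \ref{smallest}. The new variables will be first integrals of the distribution
\[
\cZ=\{Z\in\widehat V:\ CZ=0\}.
\]
By the diagonal form of $C$, it has dimension $c=\Ord C$. Involutivity alone does not give first integrals in finitely many variables: the line spanned by the Volterra flow has none. The next proposition is the main step of the proof.

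\begin{Pro}\label{finite}
The space $\cZ$ is a Lie algebra. If $Z_1,\dots,Z_c$ is a basis of $\cZ$ and $g\in\cF$, then all derivatives $Z_{i_1}\cdots Z_{i_m}g$, $m\ge0$, lie in one and the same field $\cF_{[p,q]}$.
\end{Pro}

\begin{proof}
For $Z\in\cZ$ let $Z^{\ge p}$ and $Z^{<p}$ be its parts supported at the indicated sites. Then $CZ^{\ge p}\in V$, so $Z^{\ge p}\in\cL(R)$. By Lemma \ref{lin}(d) the components of $Z^{\ge0}$ are independent of $u_k$ for $k\ll0$. By the mirror statement, those of $Z^{<0}$ are independent of $u_k$ for $k\gg0$.

It follows that for $Z,Z'\in\cZ$ and $p\ll0$ the field $[Z,Z']$ agrees with $[Z^{\ge p},Z'^{\ge p}]\in\cL(R)$ at all sites $k\ge0$. So $C[Z,Z']$ vanishes at all large sites. The map $(Z,Z')\mapsto C[Z,Z']$ is $\cF$-bilinear, so its values span a finite-dimensional $\sigma$-invariant space. All elements of this space vanish beyond a common site, and hence it is zero. Thus $\cZ$ is a Lie algebra.

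We turn to the second claim. Replacing $R$ by $(R-\mu)^{-1}$ does not change $C$. By Lemma \ref{bounded} we may therefore assume that
\begin{equation}\label{bd}
R^aV_{\ge p}\subset V_{\ge p-r}\quad\text{for all }a\ge0,\ p\in\bZ,
\end{equation}
together with the mirror condition. We take $r$ large enough to serve also in Lemma \ref{lin}(d) for $R$.

\emph{Step 1: a Lie algebra with local generators.} Define $\pi:V_+[\lambda]\to V_+$ by $\pi(\sum\lambda^aX_a)=\sum R^aX_a$. Its kernel is $(R-\lambda)V_+[\lambda]$. This is a Lie algebra (compare \cite{Pan}), because
\[
[(R-\lambda)X,(R-\lambda)Y]=(R-\lambda)\big([X,Y]_R-\lambda[X,Y]\big).
\]
So $\fh=V[\lambda]\cap\ker\pi$ is a Lie algebra. It is also a right submodule of $\cR[\lambda]^n$, and it is finitely generated by the Hilbert basis theorem. Hence $\fh$ is spanned over $\cF[\lambda]$ by the shifts $h_{i,k}=\sigma^kh_i$ of finitely many elements $h_i$.

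Say that a field \emph{lives in} a set of sites if its components vanish outside this set and depend only on the variables at these sites. Fields living in disjoint sets commute, and a bracket lives in the union of the two sets. After shifting the $h_i$, we choose $\rho$ so that every $h_{i,k}$ lives in $[k,k+\rho-1]$.

\emph{Step 2: ordered words.} Order the $h_{i,k}$ totally, in such a way that the residue of $k$ modulo $\rho$ does not decrease. Fix a coordinate field $x$ at a site $l$. Let $\cM$ be the $\cF[\lambda]$-span of the elements
\begin{equation}\label{word}
w=\ad h^{(1)}\cdots\ad h^{(m)}\,x,\qquad m\ge0,
\end{equation}
where $h^{(1)}\le\dots\le h^{(m)}$ are among the $h_{i,k}$.

On $V[\lambda]/\fh$ we have, for $h\in\fh$ and $f\in\cF[\lambda]$,
\[
\ad(fh)=f\ad h,\qquad \ad h\circ f=f\ad h+h(f).
\]
Moreover, the commutator of two operators $\ad h_{i,k}$ is an $\cF[\lambda]$-linear combination of such operators. By induction on the length and on the number of inversions, any word in the $\ad h_{i,k}$ is an $\cF[\lambda]$-linear combination of ordered words. This is the spanning part of the Poincar\'e--Birkhoff--Witt argument \cite{Rin}. Consequently
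\begin{equation}\label{stable}
[\fh,\cM]\subset\cM+\fh .
\end{equation}

We claim that each element \eqref{word} lives in $[l-\rho^2,l+\rho^2]$, whatever its length. An ordered word consists of at most $\rho$ blocks, one for each residue. Within a block the intervals $[k,k+\rho-1]$ are equal or disjoint, so factors with different $k$ commute. Apply a block to a field living in $[a,b]$. If one of its intervals misses $[a,b]$, we let the factors with this $k$ act first and obtain zero. Otherwise the result lives in $[a-\rho,b+\rho]$. The claim follows.

\emph{Step 3: an invariant subspace.} Let $\cP$ be the closure of $\pi(\cM)$ in $V_+$. It is an $R$-invariant subspace containing $x$. By Step 2 and \eqref{bd},
\[
\cP\subset V_{\ge p},\qquad p=l-\rho^2-r .
\]
We show that $[Z_j,\cP]\subset\cP$ for all $j$ once $l$ is large.

Let $Z=Z_j$. By \eqref{Cinv} we have $Z=Z^{<0}+\pi(\xi)$ for some $\xi=\sum\lambda^aX_a\in V[\lambda]$. Take $l$ so large that, for every $j$, the fields $Z^{<0}$ and $X_a$ live to the left of the site $p-r$. If $X$ is one of these fields, then $\ad X$ acts on $V_{\ge p-r}$ by differentiating components, and $X$ kills the entries $R_{ki}$ with $i\ge p$. So $L_XR$ vanishes on $V_{\ge p}$. By \eqref{lie} the same holds for $L_{\pi(\xi)}R$. Hence
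\[
[Z,RY]=R[Z,Y]\quad\text{for }Y\in V_{\ge p}.
\]
An element $w$ of the form \eqref{word} commutes with $Z^{<0}$ and with $\xi$. Therefore, with $\eta=\pi(\xi)-\xi$,
\[
[Z,R^a\pi(w)]=R^a\pi[Z,w]=R^a\pi[\eta,w].
\]
Now $\eta\in\ker\pi$, so $\eta=(R-\lambda)\zeta$ with $\zeta\in V_+[\lambda]$. Approximate the coefficients of $\zeta$ by elements of the dense subspace $V_R$. This exhibits $\eta$ as a limit of elements of $\fh$ of bounded degree in $\lambda$. By \eqref{stable} and continuity, $\pi[\eta,w]\in\cP$.

The elements $R^a\pi(w)$ span $\pi(\cM)$ over $\cF$, and $\ad Z$ is continuous on $V_{\ge p}$. The Leibniz rule now gives $[Z,\cP]\subset\cP$.

\emph{Step 4: conclusion.} For large $l$ every element of $\cP$ kills $g$. If $\cP$ kills a function $g'$, it also kills $Z_jg'$, since $YZ_jg'=Z_jYg'-[Z_j,Y]g'$. Thus $x$ kills all iterated derivatives of $g$, and this holds for all $l$ beyond a bound which does not depend on their order.

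Steps 1--3 used only the Nijenhuis property, the identity \eqref{Cinv} between rational operators, and \eqref{bd}. Their mirror images therefore hold, and they give the bound on the left.
\end{proof}

\subsection{Construction of the substitution}

Let $\Omega$ be the $\cF$-span of the forms $du^i_k$. Its dual is $\widehat V$. The components of the forms $\vartheta_k=\cS^k(C\,du)$ are a basis of a subspace $I\subset\Omega$. Since $\vartheta_k(X)=(CX)^k$, the spaces $I$ and $\cZ$ are the annihilators of each other. We call a finite-dimensional subspace $J\subset\Omega$ \emph{integrable} if its annihilator $J^\perp$ is a Lie algebra. By Lemma \ref{frob} of the Appendix, such a space acquires a basis of exact forms over a suitable field $\tilde\cF$.

\begin{Pro}\label{coords}
After a consolidation there are a field of difference functions $\tilde\cF\supset\cF$ and a vector $v$ over it such that $v_*=\Gamma C$ with an invertible difference operator $\Gamma$. If $n=1$, no consolidation is needed.
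\end{Pro}

\begin{proof}
Take the variables whose differentials occur in $\vartheta_0$, together with all their iterated derivatives along $Z_1,\dots,Z_c$. By Proposition \ref{finite} the differentials of these functions span a finite-dimensional space $K$. Its annihilator is a Lie algebra, and $[Z_j,K^\perp]\subset K^\perp$. Hence $K^\perp+\cZ$ is a Lie algebra, which means that $J=K\cap I$ is integrable. Pass to a field $\tilde\cF$ over which $J$ has a basis $d\psi^1,\dots,d\psi^s$. Since $J$ contains the components of $\vartheta_0$, the shifts $d\psi^b_k$ span $I$.

For an interval $\Delta$ let $J_\Delta$ be the span of the $d\psi^b_k$ with $k\in\Delta$. The relations among the $d\psi^b_k$ form a finitely generated left $\tilde\cF[\cS,\cS^{-1}]$-module. So there is $t\ge1$ such that they are spanned by relations involving at most $t+1$ consecutive values of $k$. Every relation is then the sum of one supported in $k<t$ and one supported in $k\ge0$. It follows that
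\begin{equation}\label{markov}
J_{(-\infty,t)}\cap J_{[0,\infty)}=J_{[0,t)} .
\end{equation}
Choose $M\ge t$ so large that $J_{[0,t)}\cap J_{[M,M+t)}=0$. Among the $\psi^b_k$ choose a family $y$ such that $dy$ is a basis of $J_{[0,t)}$. Then choose a family $z$ such that $dy,\ dz,\ \cS^Mdy$ is a basis of $J_{[0,M+t)}$. Put $v=(y,z)$.

By \eqref{markov}, the spaces $J_{[0,jM+t)}$ and $J_{[jM,(j+1)M+t)}$ meet in the span of $\cS^{jM}dy$. Induction on $j$ shows that the forms $\cS^{jM}dv$, $j\in\bZ$, are linearly independent, and they span $I$. Thus $dv$ and $(\vartheta_0,\dots,\vartheta_{M-1})$ are two bases of the free $\tilde\cF[\cS^M,\cS^{-M}]$-module $I$. So $v$ has $nM$ components, and $v_*=\Gamma C$ on the consolidated lattice.

Now let $n=1$. We show that the line $\cF\vartheta_0$ is already integrable. Multiplying $C$ on the left by a monomial, we may assume that
\[
C=1+b^{(1)}\cS^{-1}+\dots+b^{(c)}\cS^{-c}.
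\]
Let $\psi$ be the shift of $\psi^1$ whose last variable is $u_0$. Then $\psi_*=GC$ for a difference operator $G=g^{(0)}+g^{(1)}\cS^{-1}+\cdots$ with $g^{(0)}\ne0$. Suppose that the last variable occurring in the coefficients of $G$ and $C$ is $u_l$ with $l>0$. Differentiating the coefficients of $GC$ gives
\[
0=(\partial_lG)\,C+g^{(0)}\,\partial_lC .
\]
The operator $\partial_lC$ involves only $\cS^{-1},\dots,\cS^{-c}$, so it is not a non-zero left multiple of $C$. Hence $\partial_lC=\partial_lG=0$, a contradiction. So the $b^{(j)}$ are independent of $u_l$ for $l>0$.

The mirror argument shows that the coefficients of $(b^{(c)})^{-1}C$ are independent of $u_l$ for $l<-c$. Therefore $b^{(j)}\in\cF_{[-c,0]}$, and $d\vartheta_0$ involves only $du_{-c},\dots,du_0$. A field killed by $\vartheta_0$ agrees at the sites $-c,\dots,0$ with an element of $\cZ$, and $d\vartheta_0$ vanishes on the Lie algebra $\cZ$. So $d\vartheta_0$ vanishes on the annihilator of $\vartheta_0$, and $\cF\vartheta_0$ is integrable. Lemma \ref{frob} gives $v$ with $dv=\Gamma\vartheta_0$, where $\Gamma$ is a non-zero function.
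\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions \eqref{pair} imply \eqref{nij}. So (ii) implies (i) by Lemma \ref{pull}.

Assume (i). Take $C$ and $v$ from Propositions \ref{smallest} and \ref{coords}, and work on the consolidated lattice. The fields $Y_k=v_*^{-1}\partial_k\in\tilde V_+$ are dual to the forms $dv_k$. They commute, since their brackets kill all $v_j$. Their span is $v_*^{-1}\tilde V=C^{-1}\tilde V$, which contains $\tilde V$. Put
\[
\cF'=\{g\in\tilde\cF:\ Y_kg=0\text{ for all but finitely many }k\}.
\]
This subfield contains the $v_k$ and is stable under the shift and under the $Y_k$. For $g\in\cF'$ the form $dg-\sum_kY_k(g)\,dv_k$ vanishes on every $Y_j$, hence on $\tilde V$, and so it is zero. With $\partial/\partial v_k=Y_k$ we have thus obtained a substitution.

We show that $R'=v_*Rv_*^{-1}$ is defined over $\cF'$. By \eqref{Cinv} we can write $Y_0=\sum_aR^aX_a$ with $X_a\in\tilde V$, and then $Y_l=\sum_aR^a\sigma^lX_a$. Fix $j$. For $l\ll0$ the fields $\sigma^lX_a$ commute with $Y_j$ and with $RY_j$, by Lemma \ref{lin}(d). Hence \eqref{lie} gives
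\[
[Y_l,RY_j]=(L_{Y_l}R)Y_j=\sum_aR^a(L_{\sigma^lX_a}R)Y_j=0 .
\]
Evaluating on $v_k$ we get $Y_l(R'_{kj})=0$ for $l\ll0$. For $l\gg0$ the field $Y_l$ kills any given function. So the Laurent series of $R'$ has coefficients in $\cF'$.

Let $L$ be one of the scalar entries of $R'$. There is a non-zero scalar difference operator $G$ over $\tilde\cF$ such that the coefficients of $GL$ vanish below some power of $\cS$. This is a homogeneous linear system over $\cF'$ for the finitely many coefficients of $G$, so it has a non-zero solution in $\cF'$. Therefore $R'$ is rational over $\cF'$.

Let $R'=A'B'^{-1}$ be minimal. Apply Lemma \ref{lin}(c) to $CRC^{-1}$, over $\cF$ and over $\tilde\cF$. It shows that $(C^{-1}\tilde V)_R$ is the $\tilde\cF$-span of $\cL(R)_R$. The span of a Lie algebra of vector fields is a Lie algebra, so $v_*^{-1}\tilde V=C^{-1}\tilde V$ is adapted to $R$. By Lemma \ref{pull}, $R'$ is Nijenhuis and $B'$ is preHamiltonian. Lemma \ref{dict}(d) now gives (ii) and (a), with $M=1$ if $n=1$.

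In the situation of (b), the minimal denominator is preHamiltonian by Lemma \ref{dict}(c). So $\bar v_*^{-1}\tilde V$, taken over the field of this substitution, is adapted by Lemma \ref{pull}. Its intersection with $V_+$ is adapted over $\cF$ and must contain $C^{-1}V$. This means that $\bar v_*C^{-1}$ is a difference operator.

For (c), apply (b) to $\bar v=u$ in one direction. Conversely, if $\Ord C=0$, then $V$ is adapted, and Lemmas \ref{lin}(c) and \ref{dict} apply.
\end{proof}

The next corollary replaces the hypothesis of \cite{CMW} by a condition which involves no brackets and can be checked by the Euclidean algorithm.

\begin{Cor}
Let $R=\hat B^{-1}\hat A$ be Nijenhuis, where $\hat A$ and $\hat B$ are right coprime. Then the minimal right fraction of $R$ consists of a preHamiltonian pair.
\end{Cor}

\begin{proof}
Let $X,Y\in V_R$. The field $\hat B[X,Y]_R$ lies in $V$, and so does $\hat A[X,Y]_R=\hat B[RX,RY]$. A Bezout identity $G\hat A+H\hat B=1$ gives $[X,Y]_R\in V$. Hence $R[X,Y]\in V$, and $V$ is adapted.
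\end{proof}

\section{Application: recursion operators}\label{S4}

Recall that $R$ is a recursion operator for $u_t=f$ if $R_*[f]=[f_*,R]$. A general substitution does not map this equation to an evolutionary equation. The minimal one does, so it is a Miura-type transformation in the usual sense.

\begin{The}
Let $R$ be Nijenhuis, and let $v$, $\cF'$ and the preHamiltonian pair $A',B'$ be those constructed in the proof of Theorem \ref{main}. If $R$ is a recursion operator for $u_t=f$, then $f'=v_*[f]$ has its components in $\cF'$, and $A'B'^{-1}$ is a recursion operator for $v_t=f'$.
\end{The}

\begin{proof}
Let $X_f\in\widehat V$ be the evolutionary field with components $f_k$. We have $[X_f,Y]=X_f(Y)-f_*Y$, where $X_f$ differentiates the components of $Y$. So $\ad X_f$ preserves $V$ and $V_+$, and the recursion property says that it commutes with $R$.

Put $\cL=\cL(R)$ and $\cL^\circ=\{Y\in\cL:\ [X_f,Y]\in\cL\}$. Then $\cL^\circ$ is a subspace containing $V$, and
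\[
\cL^\circ_R=\{Y\in\cL_R:\ [X_f,Y]\in\cL_R\}.
\]
Both spaces are Lie algebras by the Jacobi identity. So $\cL^\circ$ is adapted, and $\cL^\circ=\cL$.

It follows that $[X_f,Y_0]$ is a finite combination of the $Y_k$. Evaluating on $v_k$ gives $Y_0(f'_k)=0$ for all but finitely many $k$. After a shift, this says that $f'$ is defined over $\cF'$. The field $X_f$ then restricts to $X_{f'}$ on $\cF'$, and $\ad X_f\circ\iota=\iota\circ\ad X_{f'}$ in the notation of Lemma \ref{pull}. Hence $\ad X_{f'}$ commutes with $A'B'^{-1}$.
\end{proof}

\section{Application: operators without a preHamiltonian pair}\label{S5}

In this section $n=1$, $\cF$ is the field of rational functions, and $R=v_*^{-1}\cS v_*$. By Lemma \ref{pull}, $R$ is Nijenhuis and $\cL(R)\subset v_*^{-1}V$.

In each example $R=L+v_*^{-1}U$, where $L$ is a difference operator and $U$ is a monomial. Put $B=U^{-1}v_*$, so that $BV\subset V_R$. We exhibit two elements of $BV$ whose bracket is a non-zero multiple of a coordinate field. By shift invariance $V\subset\cL(R)_R$, so $\cL(R)$ contains $(R-L)V=v_*^{-1}V$. Thus $C=v_*$. By Theorem \ref{main}(b), no fraction representing $R$ has a preHamiltonian denominator.

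\begin{Ex}[Every order occurs]\rm
For the operator \eqref{Rm} we have $v_*=\cS^m-u$, $L=\cS$ and $U=w\cS$, where $w=u-u_1$. Then
\[
B\partial_j=\frac1{w_{j-m}}\,\partial_{j-m+1}-\frac{u_j}{w_j}\,\partial_{j+1},\qquad
[B\partial_0,B\partial_{m+1}]=\frac{u}{w\,w_1^2}\,\partial_2 .
\]
So every substitution which reduces \eqref{Rm} to a preHamiltonian pair has total order at least $m$.
\end{Ex}

\begin{Ex}[A weakly nonlocal operator]\rm
Let $v=z^2/2$ with $z=u_1-u$, so that $v_*=z(\cS-1)$. Put $a=z/z_{-1}$ and $q=a_{-1}-a$. Then
\[
R=a(\cS-1)+a_{-1}+(\cS-1)^{-1}q,\qquad B=q^{-1}(\cS-1).
\]
The function $q$ lies in $\cF_{[-2,1]}$ and depends on $u_{-2}$. Hence
\[
B\partial_j=\frac{\partial_{j-1}}{q_{j-1}}-\frac{\partial_j}{q_j},\qquad
[B\partial_0,B\partial_3]=\frac{\partial_0(q_2)}{q\,q_2^2}\,\partial_2\ne0 .
\]
\end{Ex}

\begin{Ex}[A transcendental substitution]\rm
Let $\bK=\mathbb C$ and $v=\ln u_1-u$. The operator $v_*=u_1^{-1}\cS-1$ has rational coefficients, and so has $R$. Here $L=\cS$ and $U=w\cS^2$ with $w=u_2^{-1}-u_1^{-1}$. We find
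\[
B\partial_j=\frac{\partial_{j+1}}{u_jw_{j-1}}-\frac{\partial_{j+2}}{w_j},\qquad
[B\partial_0,B\partial_2]=\frac{u_3}{w\,(u_2-u_3)^2}\,\partial_3 .
\]
Up to a shift, a scalar minimal substitution is a non-constant function of $u,u_1$ which is constant on the curves $u_1=\gamma e^u$. It cannot be rational.
\end{Ex}

\section{Conclusions}

We have shown that the rational Nijenhuis difference operators are exactly the pull-backs of ratios of preHamiltonian pairs, up to a consolidation of the lattice in the matrix case. The obstruction to a preHamiltonian pair in the original variables is a single difference operator $C$. The converse theorem of \cite{CMW} covers the case $\Ord C=0$, and every positive value of $\Ord C$ occurs.

Two questions are not settled here. We do not know whether the consolidation is ever necessary when $n>1$. Also, our proof does not extend to differential operators, because Step 2 of Proposition \ref{finite} relies on the discreteness of the lattice.

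\section*{Appendix. Two lemmas used in Section \ref{S3}}

\begin{Lem}\label{bounded}
Let $R$ be a rational operator. For all but finitely many $\mu\in\bK$ the operator $R-\mu$ is invertible, and there is $r$ such that $(R-\mu)^{-a}V_{\ge p}\subset V_{\ge p-r}$ for all $a\ge0$ and $p\in\bZ$.
\end{Lem}

\begin{proof}
Let $\cO$ be the ring of power series in $\cS^{-1}$. The space $V_+$ is an $n$-dimensional right vector space over the skew field of Laurent series, and $V_{\ge0}=\cO^n$. Each standard basis vector $x$ satisfies a relation $\sum_{a=0}^nR^ax\,c_a=0$. We normalise it so that the $c_a$ lie in $\cO$ and one of them has a non-zero constant term. Rewrite it as
\[
\sum_{a=0}^n(R-\mu)^ax\,c'_a=0,\qquad c'_a\in\cO,\quad c'_0=\sum_a\mu^ac_a .
\]
For all but finitely many $\mu$ the element $c'_0$ is invertible in $\cO$, for each $x$. Then every $x$ lies in the image of $R-\mu$, so $R-\mu$ is invertible. Multiplying the relation by $(R-\mu)^{-m}$ and using induction on $m$, we see that all $(R-\mu)^{-m}x$ lie in $\sum_{0\le j<n}(R-\mu)^{-j}x\,\cO$. These modules are contained in some $V_{\ge-r}$. This proves the claim for $p=0$, and the general case follows by a shift.
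\end{proof}

\begin{Lem}\label{frob}
Let $J\subset\Omega$ be integrable of dimension $s\ge1$. There is a field of difference functions $\tilde\cF\supset\cF$ with elements $\psi^1,\dots,\psi^s$ whose differentials form a basis of $\tilde\cF\otimes J$.
\end{Lem}

\begin{proof}
We adjoin a generic solution of the Frobenius system. Split the variables $u^i_k$ into $x^1,\dots,x^s$ and the remaining ones $y^j$, in such a way that $J$ has a basis $\theta^a=dx^a+\sum_jc^a_j\,dy^j$. The fields $E_j=\partial_{y^j}-\sum_ac^a_j\partial_{x^a}$ lie in $J^\perp$. Their brackets lie in $J^\perp$ and have no $y$-components, so the $E_j$ commute.

Adjoin indeterminates $\psi^{b,\alpha}$, where $1\le b\le s$ and $\alpha\in\bZ_{\ge0}^s$. Write $\psi^b=\psi^{b,0}$ and put
\[
\partial_{x^a}\psi^{b,\alpha}=\psi^{b,\alpha+e_a},\qquad
\partial_{y^j}\psi^{b,\alpha}=\partial_x^\alpha\Big(\sum_ac^a_j\,\psi^{b,e_a}\Big).
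\]
By construction the $\partial_{x^a}$ commute with each other and with the $\partial_{y^j}$. Since $E_i(c^a_j)=E_j(c^a_i)$, we have $[\partial_{y^i},\partial_{y^j}]=[E_i,E_j]$ on the extended field. This derivation kills $\cF$ and the $\psi^b$, and it commutes with the $\partial_{x^a}$, so it is zero. Each $\psi^{b,\alpha}$ depends on finitely many variables. The forms $d\psi^b=\sum_a\psi^{b,e_a}\theta^a$ are a basis of $J$.

Now adjoin an independent copy $\cS^k\psi^{b,\alpha}$ of these indeterminates for each $k\ne0$, and extend the derivations by the rule $\cS\partial_l=\partial_{l+1}\cS$. This defines $\tilde\cF$.

It remains to check that there are no new constants. Suppose that $g$ involves $\cS^k\psi^{b,\alpha}$, with $|\alpha|$ maximal for this $k$. Then $\cS^k\partial_{x^1}\cS^{-k}g$ has degree one in $\cS^k\psi^{b,\alpha+e_1}$, so it is not zero.
\end{proof}

\begin{thebibliography}{99}

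\bibitem{Car} S. Carpentier, A sufficient condition for a rational differential operator to generate an integrable system, \emph{Jpn. J. Math.} 12 (2017), 33--89; arXiv:1605.03472.

\bibitem{CMW} S. Carpentier, A.V. Mikhailov and J.P. Wang, Rational recursion operators for integrable differential--difference equations, \emph{Commun. Math. Phys.} 370 (2019), 807--851; arXiv:1805.09589.

\bibitem{CMW2} S. Carpentier, A.V. Mikhailov and J.P. Wang, PreHamiltonian and Hamiltonian operators for differential-difference equations, \emph{Nonlinearity} 33 (2020), 915; arXiv:1808.02957.

\bibitem{Dub} B.A. Dubrovin, Differential-geometric Poisson brackets on a lattice, \emph{Funct. Anal. Appl.} 23 (1989), 131--133.

\bibitem{Fuc} B. Fuchssteiner, Application of hereditary symmetries to nonlinear evolution equations, \emph{Nonlinear Anal.} 3 (1979), 849--862.

\bibitem{GD} I.M. Gel'fand and I.Ya. Dorfman, Hamiltonian operators and algebraic structures related to them, \emph{Funct. Anal. Appl.} 13 (1979), 248--262.

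\bibitem{KvdL} A.V. Kiselev and J.W. van de Leur, Involutive distributions of operator-valued evolutionary vector fields, arXiv:math-ph/0703082.

\bibitem{KSM} Y. Kosmann-Schwarzbach and F. Magri, Poisson--Nijenhuis structures, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 53 (1990), 35--81.

\bibitem{Pan} A. Panasyuk, Kronecker webs, Nijenhuis operators, and nonlinear PDEs, arXiv:1705.03522.

\bibitem{Par} E. Parodi, On classification of discrete, scalar-valued Poisson brackets, arXiv:1109.4327.

\bibitem{PW} E. Peroni and J.P. Wang, Hamiltonian and recursion operators for a discrete analogue of the Kaup--Kupershmidt equation, \emph{Open Commun. Nonlinear Math. Phys.}, Special Issue 1 (2024); arXiv:2306.14869.

\bibitem{Rin} G.S. Rinehart, Differential forms on general commutative algebras, \emph{Trans. Amer. Math. Soc.} 108 (1963), 195--222.

\bibitem{ZS} A.V. Zhiber and V.V. Sokolov, Exactly integrable hyperbolic equations of Liouville type, \emph{Russian Math. Surveys} 56 (2001), 61--101.

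\end{thebibliography}

\end{document}
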